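\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cl}{cl}

\title[Respectful isotopy extension in the PL category]{Respectful isotopy extension and local triviality in the PL category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
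We prove the respectful isotopy extension theorem for piecewise linear families of open embeddings of arbitrary polyhedra, with any number of parameters. Siebenmann asserted this result in 1972, and its proof has been recorded as missing from the literature. Our version respects an arbitrary equivalence relation. We then show that PL local triviality can be tested with one parameter at a time. In particular, a proper simplicial map is a PL bundle if and only if it is one over each edge of the barycentric subdivision of its target. We also deduce that sheaves of locally trivial families of subpolyhedra are microflexible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

The purpose of this article is to establish the piecewise linear form of Siebenmann's isotopy extension theorem, and to determine which PL families are locally trivial. Building on the work of Edwards and Kirby \cite{EK}, Siebenmann proved that a continuous family of open embeddings of a suitable stratified space can be realized, on a closed set with compact frontier, by a family of homeomorphisms. The homeomorphisms can be made to \emph{respect} suitable subsets which the embeddings respect \cite[Theorem 6.5 and Complement 6.6]{Si}. In \cite[\S 6.7]{Si} he asserts that the same holds in the PL category.

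Gomez Lopez \cite[\S 1.3]{GL} reports that he knows of no proof of this assertion in the literature. He identifies this as the main obstacle to applying Gromov's $h$-principle \cite{Gr} to spaces of PL manifolds, as is done for topological manifolds in \cite{GLK}. The same gap is noted in \cite[Remark 12.1.13]{MP}, where a PL Ehresmann theorem is obtained under an additional hypothesis.

Our first theorem proves the assertion in a stronger form. We say that a family of maps $f_t$ \emph{respects} an equivalence relation $\sim$ if $f_t(x)\sim x$ whenever $f_t(x)$ is defined. The remaining terminology is collected in \S\ref{sec.defs}.

\begin{mainthm}\label{thmA}
Let $X$ be a polyhedron with an arbitrary equivalence relation $\sim$, and let $V\subseteq X$ be open. Let $B$ be a compact polyhedron, and let $f_t\colon V\to X$, $t\in B$, be a PL family of open embeddings which respects $\sim$. Let $C$ be a closed subset of $V$ whose frontier in $V$ is compact, and suppose that every $f_t(C)$ is closed in $X$. Finally, let $B_0\subseteq B$ be a compact subpolyhedron whose inclusion is a homotopy equivalence.

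Then any ambient family $F$ over $B_0$ which respects $\sim$ and agrees with $f$ near $C$ extends to an ambient family over $B$ with the same two properties. If $C$ is compact and $F$ has compact support, then the extension can be chosen with compact support.
\end{mainthm}

To recover the respectful theorem, let $B$ be a cube, let $B_0=\{b\}$, identify $V$ with $f_b(V)$, and put $F_b=\Id$. Given a collection of subsets of $X$, declare two points equivalent if they belong to the same members of the collection. No tameness is required of these subsets. Other choices of $\sim$ show that $F$ can be made to fix any set fixed by $f$, and to preserve any function or any foliation, leaf by leaf, that is preserved by $f$.

For the next two theorems we use \emph{marked families}. A marked family is a PL map $p\colon E\to B$ together with a collection of subsets of $E$, the \emph{markings}, and a closed subpolyhedron on which a product structure over $B$ is prescribed, the \emph{fixed part}. It is a \emph{submersion} if it is a product near each point of $E$, compatibly with these data (see Definition \ref{def.family}). The fibers may be arbitrary polyhedra.

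\begin{mainthm}\label{thmB}
Let $\E$ be a marked family whose projection $p\colon E\to B$ is proper. If $\E$ is a submersion, then it is trivial over a neighborhood of each point of $B$. If in addition $B$ is compact and contractible, then $\E$ is trivial.
\end{mainthm}

Theorem \ref{thmB} assumes product charts which involve all the parameters at once. Our main structural result says that one parameter at a time is enough.

\begin{mainthm}\label{thmC}
Let $\E$ be a marked family over $B$ whose markings form a locally finite collection of closed subpolyhedra.
\begin{itemize}
\item[(i)] $\E$ is a submersion if and only if its pull-back along every PL path $[0,1]\to B$ is a submersion.
\item[(ii)] Suppose that the projection is a simplicial map, that the markings are subcomplexes, and that the fixed part is empty. Then $\E$ is a submersion if and only if it is one over each edge of the barycentric subdivision of $B$.
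\end{itemize}
\end{mainthm}

Combining these results, we reduce the isotopy extension problem for subpolyhedra to the case of one parameter, in every codimension.

\begin{maincor}\label{corD}
Let $\{X_i\}$ be a locally finite collection of closed subpolyhedra of a polyhedron $X$. Let $P$ and $B$ be compact polyhedra with $B$ contractible, let $b\in B$, and let $f_t\colon P\to X$, $t\in B$, be a PL family of embeddings. Suppose that, for every PL path $\gamma\colon[0,1]\to B$, there is an ambient family $H$ over $[0,1]$ with
\[
H_0=\Id,\qquad H_u(X_i)=X_i,\qquad H_uf_{\gamma(0)}=f_{\gamma(u)}.
\]
Then there is a compactly supported ambient family $F$ over $B$ with
\[
F_b=\Id,\qquad F_t(X_i)=X_i,\qquad F_tf_b=f_t.
\]
\end{maincor}

Let us compare these statements with earlier work. The one-parameter isotopy extension theorem is due to Hudson and Zeeman \cite{HZ} for manifolds, and to Akin \cite{Ak1} for general polyhedra and families of subpolyhedra. Hudson \cite{Hu1} proved a theorem with several parameters for manifolds, assuming local unknottedness over parameter simplices of all dimensions. Luukkainen \cite{Lu} proved respectful deformation theorems for bi-Lipschitz embeddings of manifolds. The passage from isotopy extension to a bundle theorem by merging charts is Siebenmann's (compare \cite[Corollary 6.14]{Si}), and we follow his scheme for Theorem \ref{thmB}. The results closest to Theorem \ref{thmC} are those of Cohen \cite{Co} and Akin \cite{Ak2} on when a simplicial mapping cylinder is a product, and Hatcher's description of PL fibrations by iterated mapping cylinders \cite{Ha}. To our knowledge, Theorem \ref{thmC} and the generality of Theorem \ref{thmA} are new.

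Apart from the elementary facts in Appendix \ref{app}, the proofs have two inputs: Banach's fixed point theorem and the Alexander trick. They proceed as follows.

\begin{itemize}
\item[(i)] To cut off a family $g_t$ of open embeddings, we replace $g_t(x)$ by $g_{\rho(t,x)}(x)$, where $\rho(t,x)$ equals $t$ on one set and is constant outside a larger one. Each point then stays on its own track, so the construction respects everything that $g$ respects.

\item[(ii)] The inverse of a PL embedding of a compact polyhedron is Lipschitz. If $\rho$ varies slowly with $x$, the new maps are therefore open embeddings, by the contraction principle.

\item[(iii)] To prove Theorem \ref{thmC}, we zoom in at a point until the family is a cone. We trivialize the base of this cone by induction on dimension, and extend the trivialization radially.
\end{itemize}

The device in (i) of letting the parameter depend on the point is not new. It is used to break PL isotopies into moves in \cite{Hu2}, with several parameters in Mn\"ev's fragmentation lemmas \cite{Mn}, and for spaces of smooth manifolds in \cite{GRW}. Here we apply it to partially defined embeddings of arbitrary polyhedra, where invariance of domain is not available.

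Steps (i) and (ii) are carried out in Section \ref{sec.repar}. We prove Theorem \ref{thmA} in Section \ref{sec.ext}, Theorem \ref{thmB} in Section \ref{sec.families}, and Theorem \ref{thmC} and Corollary \ref{corD} in Section \ref{sec.paths}. In Section \ref{sec.micro}, we prove that spaces of subpolyhedra are microflexible, which is the hypothesis of Gromov's $h$-principle.

\subsection{Definitions from piecewise linear topology}\label{sec.defs}

By a \emph{polyhedron} we mean a second countable PL space. Polyhedra are locally compact, but need not be compact. We write $\|\cdot\|$ for the maximum norm on Euclidean space.

\begin{definition}
Let $B$, $V$ and $X$ be polyhedra. A collection of maps $f_t\colon V\to X$, $t\in B$, is a \emph{PL family of embeddings} if
\[
B\times V\longrightarrow B\times X,\qquad (t,x)\longmapsto (t,f_t(x))
\]
is a PL embedding. It is a \emph{PL family of open embeddings} if this map is also open. It is an \emph{ambient family over $B$} if $V=X$ and this map is a PL homeomorphism.
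\end{definition}

\begin{definition}
An ambient family $F$ has \emph{compact support} if all the maps $F_t$ are the identity outside a single compact set. It \emph{agrees with $f$ near $C$} if there is a single neighborhood of $C$ on which $F_t=f_t$ for all $t$.
\end{definition}

\section{Reparameterizing families of embeddings}\label{sec.repar}

In this section, we show how to cut off a family of open embeddings without moving any point away from its track. The following lemma contains the only estimate of the paper.

\begin{lemma}\label{lem.contraction}
Let $N$ be a compact polyhedron and let $g_s\colon U\to X$, $s\in N$, be a PL family of open embeddings. Let $K\subseteq U$ be a compact subpolyhedron with interior $O$, and fix PL embeddings of $N$ and $K$ in Euclidean spaces. Then there is an $\eta>0$ with the following property. If $Q$ is a polyhedron and $\rho\colon Q\times O\to N$ is a PL map such that
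\begin{equation}\label{eq.slow}
\|\rho(q,x)-\rho(q,x')\|\leq\eta\,\|x-x'\|\qquad\text{for all } q,x,x',
\end{equation}
then the maps $x\mapsto g_{\rho(q,x)}(x)$, $q\in Q$, form a PL family of open embeddings of $O$ in $X$.
\end{lemma}

\begin{proof}
The map $(s,g_s(x))\mapsto x$ is a PL map on the image of $N\times K$ in $N\times X$. This image is a compact polyhedron, so the map is Lipschitz by (P1) of Appendix \ref{app}. Hence there is a $\Lambda>0$ such that
\begin{equation}\label{eq.lip}
\|x-x'\|\leq\Lambda\|s-s'\|\qquad\text{whenever } x,x'\in K \text{ and } g_s(x)=g_{s'}(x').
\end{equation}
Put $\eta=1/(2\Lambda)$. The map $\widehat g(q,x)=(q,g_{\rho(q,x)}(x))$ is PL. By (P2), it suffices to show that it is injective and open.

If $\widehat g(q,x)=\widehat g(q,x')$, then \eqref{eq.lip} and \eqref{eq.slow} give $\|x-x'\|\leq\frac12\|x-x'\|$. Thus $x=x'$.

To prove openness, fix $(q_0,x_0)$ and an open neighborhood $O'\subseteq O$ of $x_0$. Put $s_0=\rho(q_0,x_0)$ and $z_0=g_{s_0}(x_0)$. Since $g$ is a family of open embeddings, there are an $\epsilon>0$ and a neighborhood $Z$ of $z_0$ such that $Z\subseteq g_s(O')$ for all $s$ in the compact set
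\[
N_\epsilon=\{s\in N:\|s-s_0\|\leq\epsilon\}.
\]
For $q\in Q$ and $z\in Z$, define
\[
\Gamma_{q,z}\colon N_\epsilon\longrightarrow N,\qquad \Gamma_{q,z}(s)=\rho\big(q,g_s^{-1}(z)\big).
\]
This map is $\frac12$-Lipschitz, by \eqref{eq.slow} and \eqref{eq.lip}. We have $\Gamma_{q_0,z_0}(s_0)=s_0$, so $\|\Gamma_{q,z}(s_0)-s_0\|\leq\epsilon/2$ for all $(q,z)$ sufficiently close to $(q_0,z_0)$. For such $(q,z)$, the map $\Gamma_{q,z}$ sends $N_\epsilon$ into itself and therefore has a fixed point $s$. The point $x=g_s^{-1}(z)$ lies in $O'$ and satisfies $\widehat g(q,x)=(q,z)$. Hence $\widehat g$ is open.
\end{proof}

We need a piecewise linear replacement for the radial retraction onto a ball of variable radius.

\begin{lemma}\label{lem.clamp}
Let $N_1$ be the intersection of a nonempty polyhedral cone with the unit ball of $\R^k$. There is a PL map $c\colon N_1\times[0,1]\to N_1$ such that
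\[
c(t,0)=0,\qquad \|c(t,s)\|\leq\|t\|,\qquad c(t,s)=t\ \text{ if }\|t\|\leq s.
\]
\end{lemma}

\begin{proof}
Let $L=\{t\in N_1:\|t\|=1\}$. Then $N_1\times[0,1]$ is the cone with vertex $(0,0)$ on
\[
(N_1\times\{1\})\cup(L\times[0,1]).
\]
Put $c(t,1)=t$. Triangulate $L$ linearly, and triangulate $L\times[0,1]$ in the standard way, with all vertices in $L\times\{0,1\}$. Define $c$ to be linear on each simplex of this triangulation, with $c(v,0)=0$ and $c(v,1)=v$ for every vertex $v$ of $L$. Finally, extend $c$ conically. The three properties hold on the base of the cone and are invariant under scaling.
\end{proof}

\begin{proposition}\label{prop.cutoff}
Let $U$ be an open subset of a polyhedron $X$, and let $K\subseteq U$ be compact. Let $g_t\colon U\to X$, $t\in B$, be a PL family of open embeddings such that $g_b$ is the inclusion for some $b\in B$. Then there are a path-connected compact polyhedral neighborhood $N$ of $b$ and an ambient family $G$ over $N$ such that:
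\begin{itemize}
\item[(i)] $G_b=\Id$, and $G$ agrees with $g$ near $K$.
\item[(ii)] Every $G_t$ is the identity outside a fixed compact subset of $U$.
\item[(iii)] For each $t\in N$ and $x\in U$, there is an $s\in N$ with $G_t(x)=g_s(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose compact subpolyhedra $K_1,K_2\subseteq U$ with $K\subseteq\Int K_1$ and $K_1\subseteq O:=\Int K_2$. Choose a PL function $\lambda\colon X\to[0,1]$ which equals $1$ near $K$ and vanishes outside $K_1$. Identify a neighborhood of $b$ with a set $N_1$ as in Lemma \ref{lem.clamp}, with $b=0$. Let $\eta$ be the constant which Lemma \ref{lem.contraction} provides for $N_1$ and $K_2$.

For $0<\delta<1$, put $N=\{t\in N_1:\|t\|\leq\delta\}$ and
\[
\rho\colon N\times X\longrightarrow N,\qquad \rho(t,x)=c\big(t,\delta\lambda(x)\big).
\]
Then $\rho(t,x)=t$ for $x$ near $K$, while $\rho(t,x)=b$ if $x\notin K_1$ or $t=b$. The maps $c$ and $\lambda|_{K_2}$ are Lipschitz and do not depend on $\delta$. We can therefore choose $\delta$ so small that \eqref{eq.slow} holds on $N\times O$, and also so small that $g_s(K_1)\subseteq O$ for all $s\in N$. Define
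\[
G_t(x)=\begin{cases} g_{\rho(t,x)}(x)&\text{if }x\in U,\\ x&\text{if }x\notin K_1.\end{cases}
\]
Properties (i), (ii) and (iii) are immediate. By Lemma \ref{lem.contraction}, the map $(t,x)\mapsto(t,G_t(x))$ is an open PL embedding on $N\times O$, and it is the identity on $N\times(X-K_1)$. It remains to prove that each $G_t$ is bijective.

The map $G_t$ is injective on $O$, sends $O$ into $O$, and is the identity outside $O$. Hence it is injective. It is open, and it is proper by (ii), so its image is a union of components of $X$. The maps $G_{ut}$, $u\in[0,1]$, form a homotopy from $\Id$ to $G_t$. Thus the image meets every component, and $G_t$ is surjective.
\end{proof}

\section{Extending isotopies}\label{sec.ext}

We first prove Theorem \ref{thmA} near a point of the parameter space, and then assemble the local solutions.

\begin{proposition}\label{prop.local}
Let $f$, $C$ and $\sim$ be as in Theorem \ref{thmA}, and let $b\in B$. Then there are a neighborhood $N$ of $b$, a neighborhood $W$ of $C$ in $V$, and an ambient family $\Phi$ over $N$ which respects $\sim$ and satisfies $\Phi_tf_b=f_t$ on $W$. If $C$ is compact, then $\Phi$ has compact support.
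\end{proposition}

\begin{proof}
Replacing $f_t$, $V$ and $C$ by $f_tf_b^{-1}$, $f_b(V)$ and $f_b(C)$, we may assume that $f_b$ is the inclusion. Then $C$ is closed in $X$, and its frontier $\Fr C$ in $X$ is compact. Apply Proposition \ref{prop.cutoff} to $f$ with $K=\Fr C$. The resulting ambient family $G$ over $N$ respects $\sim$, by (ii) and (iii) of that proposition. Put
\[
h_t=G_t^{-1}f_t\colon V\longrightarrow X.
\]
This family respects $\sim$, and $h_b$ is the inclusion. Every $h_t(C)$ is closed, and every $h_t$ is the identity on a fixed open neighborhood $W_0$ of $\Fr C$.

We claim that $h_t(C)=C$. Let $x\in\Int C$. Since $h_t$ is injective and fixes $\Fr C$, the point $h_t(x)$ never lies in $\Fr C$. As $N$ is connected, $h_t(x)$ remains in the component of $\Int C$ which contains $x$. Thus $h_t(\Int C)$ is an open subset of $\Int C$ which meets every component. It equals $h_t(C)-\Fr C$, so it is also closed in $\Int C$. The claim follows.

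Let $H_t$ be equal to $h_t$ on $C$ and to the identity elsewhere. Then $H_t$ is bijective. It agrees with $h_t$ on the open set $W=W_0\cup\Int C$ and with the identity on the open set $X-C$. Hence $H$ is an ambient family, and $\Phi_t=G_tH_t$ has the required properties.
\end{proof}

The next lemma is the usual covering homotopy argument for bundles. We state it in a form which keeps track of the maps involved.

\begin{lemma}\label{lem.transport}
Let $p\colon E\to B$ be a PL map to a compact polyhedron. Suppose that $B$ is covered by finitely many open sets $N$, each with a PL homeomorphism $\Phi^N\colon N\times X_N\to p^{-1}(N)$ over $N$. For $s,t\in N$, call
\[
\Phi^N_{t,s}=\Phi^N_t(\Phi^N_s)^{-1}\colon p^{-1}(s)\longrightarrow p^{-1}(t)
\]
a \emph{transport}. Let $B_0\subseteq B$ be a compact subpolyhedron whose inclusion is a homotopy equivalence.

Then every PL homeomorphism $F\colon B_0\times X\to p^{-1}(B_0)$ over $B_0$ extends to a PL homeomorphism $B\times X\to E$ over $B$, in such a way that each $F_t$ is the composite of some $F_s$, $s\in B_0$, with a finite sequence of transports.
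\end{lemma}

\begin{proof}
Choose a PL map $h\colon B\times[0,1]\to B$ with $h(t,1)=t$ and $h(t,0)\in B_0$ for all $t$, and with $h(t,u)=t$ for $t\in B_0$. Triangulate $B$ with $B_0$ as a subcomplex, and choose a partition $0=u_0<\dots<u_m=1$. If both are fine enough, then $h$ maps each block $Q=\sigma\times[u_k,u_{k+1}]$ into one of the sets $N$.

We construct a trivialization $\widetilde F$ of $h^*E$. On $(B\times\{0\})\cup(B_0\times[0,1])$, put $\widetilde F_q=F_{h(q)}$. Treat the remaining blocks in order of increasing $k$, and for fixed $k$ in order of increasing dimension. When we reach $Q$, the trivialization has been defined on
\[
Q_0=(\sigma\times\{u_k\})\cup(\partial\sigma\times[u_k,u_{k+1}]).
\]
Choose a PL retraction $r\colon Q\to Q_0$ and put
\[
\widetilde F_q=\Phi^N_{h(q),\,h(r(q))}\,\widetilde F_{r(q)},\qquad q\in Q.
\]
This agrees with the previous definition on $Q_0$. The restriction of $\widetilde F$ to $B\times\{1\}$ is the required extension.
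\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Cover $B$ by the interiors of finitely many of the neighborhoods given by Proposition \ref{prop.local}, and apply Lemma \ref{lem.transport} to $E=B\times X$. Let $W$ be a neighborhood of $C$ which is contained in each of the corresponding sets $W$, and on which $F_s=f_s$ for all $s\in B_0$.

Every transport respects $\sim$ and satisfies $\Phi^N_{t,s}f_s=f_t$ on $W$. Hence the extension respects $\sim$ and satisfies $F_t=f_t$ on $W$. If $C$ is compact, all the transports are supported in a single compact set, which proves the last assertion.
\end{proof}

\section{Marked families}\label{sec.families}

In this section, we define marked families and prove Theorem \ref{thmB}. The fiber of a map $p\colon E\to B$ over $b$ is denoted by $E_b$.

\begin{definition}\label{def.family}
A \emph{marked family} $\E$ over a polyhedron $B$ consists of:
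\begin{itemize}
\item[$\cdot$] a PL map $p\colon E\to B$;
\item[$\cdot$] a closed PL embedding $j\colon B\times P\to E$ over $B$, called the \emph{fixed part}, where the polyhedron $P$ may be empty;
\item[$\cdot$] a collection of subsets $M_i\subseteq E$, called the \emph{markings}, among which we always count the image of $j$.
\end{itemize}
A \emph{chart centered at} $b\in B$ is an open PL embedding $\varphi\colon N\times U\to E$ over $B$, where $N$ is an open neighborhood of $b$ and $U$ is open in $E_b$, such that:
\begin{itemize}
\item[(i)] $\varphi_b(x)=x$ for all $x\in U$.
\item[(ii)] $\varphi^{-1}(M_i)=N\times(U\cap M_i)$ for all $i$.
\item[(iii)] $\varphi_t(j_b(q))=j_t(q)$ whenever $j_b(q)\in U$.
\end{itemize}
A point of $E$ is \emph{regular} if it lies in the image of a chart, and $\E$ is a \emph{submersion} if all its points are regular. The family is \emph{trivial over} $N$ if there is a chart with $U=E_b$ and image $p^{-1}(N)$.
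\end{definition}

\begin{remark}\label{rem.charts}
If $\varphi$ is a chart and $b'\in N$, then $\varphi_t\varphi_{b'}^{-1}$ defines a chart centered at $b'$ with the same image. So a regular point $e$ lies in a chart centered at $p(e)$. Since charts can be shrunk, regularity of $e$ depends only on a neighborhood of $e$. Marked families and their charts can be pulled back along any PL map $\gamma\colon B'\to B$. In particular, if $\E$ is a submersion, then so is $\gamma^*\E$.
\end{remark}

\begin{proposition}\label{prop.union}
Let $\E$ be a marked family, and let $K\subseteq E_b$ be a compact set of regular points. Then there is a chart $\varphi\colon N\times U\to E$ centered at $b$ with $K\subseteq U$. If $p$ is proper and all points of $E_b$ are regular, then $\E$ is trivial over a neighborhood of $b$.
\end{proposition}

\begin{proof}
The set $K$ is a finite union of compact sets, each of which lies in a chart centered at $b$. By induction, it suffices to treat the case $K=K_1\cup K_2$, with charts $\varphi^k\colon N\times U_k\to E$ centered at $b$ and $K_k\subseteq U_k$. We will shrink $N$ several times without changing notation.

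Choose open sets $U_k'\supseteq K_k$ with compact closure in $U_k$, and put $Z=\cl(U_1')\cap\cl(U_2')$. Choose an open set $O\supseteq Z$ with compact closure in $U_1\cap U_2$. For small $N$ we have $\varphi^1_t(O)\subseteq\varphi^2_t(U_2)$, and so
\[
g_t=(\varphi^2_t)^{-1}\varphi^1_t\colon O\longrightarrow U_2
\]
is a PL family of open embeddings in which $g_b$ is the inclusion. Each $g_t$ preserves membership in every marking, and fixes the points of $O\cap j_b(P)$.

Proposition \ref{prop.cutoff}, applied with $X=U_2$, gives an ambient family $G$ of $U_2$ which agrees with $g$ near $Z$. By (ii) and (iii) of that proposition, $G$ also preserves membership in the markings and fixes $U_2\cap j_b(P)$. Therefore $\varphi^2_tG_t$ is again a chart, and it agrees with $\varphi^1$ on $N\times(U_1'\cap U_2')$. The two charts combine to give a map
\[
\varphi\colon N\times(U_1'\cup U_2')\longrightarrow E
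\]
over $B$ which is locally an open PL embedding and satisfies (i)--(iii) of Definition \ref{def.family}.

This map is injective on a neighborhood of $\{b\}\times K$. Otherwise, there would be points $(t_n,x_n)\neq(t_n,x_n')$ with the same image, where $t_n\to b$, $x_n\to x\in K$ and $x_n'\to x'\in K$. Then $x=\varphi_b(x)=\varphi_b(x')=x'$, which contradicts local injectivity at $(b,x)$. A restriction of $\varphi$ is thus the required chart.

For the last assertion, take $K=E_b$. The image of the chart is an open set containing $E_b$. Since $p$ is a closed map, this image contains $p^{-1}(N')$ for some open neighborhood $N'$ of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Local triviality follows from Proposition \ref{prop.union}. If $B$ is compact and contractible, apply Lemma \ref{lem.transport} with $B_0=\{b\}$ and $F_b=\Id$. The transports preserve the markings and carry $j_s$ to $j_t$, so the resulting homeomorphism is a chart.
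\end{proof}

\section{Detecting submersions along paths}\label{sec.paths}

Throughout this section, the markings form a locally finite collection of closed subpolyhedra. We call $\E$ a \emph{pathwise submersion} if $\gamma^*\E$ is a submersion for every PL path $\gamma\colon[0,1]\to B$. Every submersion is a pathwise submersion, by Remark \ref{rem.charts}, and our goal is to prove the converse.

\subsection{Conical families}

We say that $\E$ is \emph{embedded} if the following hold:
\begin{itemize}
\item[$\cdot$] $B$ and $P$ are closed subpolyhedra of $\R^k$ and $\R^n$;
\item[$\cdot$] $E$ is a closed subpolyhedron of $B\times\R^n$, and $p$ is the projection;
\item[$\cdot$] $j$ is the inclusion of $B\times P$.
\end{itemize}
It is \emph{conical} if, in addition, there are finitely many markings and $B$, $P$, $E$ and the markings are polyhedral cones. If $\E$ is embedded and $e=(b,x)\in E$, we obtain a conical family $T_e\E$ over $T_bB$ by taking tangent cones (see Appendix \ref{app}). Near $e$, the family $\E$ is a translate of $T_e\E$.

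\begin{lemma}\label{lem.cone}
Let $\E$ be a marked family and $e\in E$. Then $\E$ near $e$ is isomorphic to a conical family $\T$ near the origin. If $\E$ is a pathwise submersion, then so is $\T$. When $\E$ is embedded, we may take $\T=T_e\E$.
\end{lemma}

\begin{proof}
Embed a compact neighborhood of $p(e)$ in $\R^k$, and choose a compact polyhedral neighborhood $E'$ of $e$ which lies over it. Put $A=E'\cap j(B\times P)$. Choose a PL embedding $\iota$ in $\R^{n_1}$ of a compact subpolyhedron of $P$ which contains all the $P$-coordinates of points of $A$. By (P1), the map $j(t,q)\mapsto\iota(q)$ extends from $A$ to a PL map $u_1\colon E'\to\R^{n_1}$.

Next, choose any PL embedding $w\colon E'\to\R^{n_2}$. Since $(p,u_1)$ is an embedding on $A$, there is a PL map $\omega\colon\R^k\times\R^{n_1}\to\R^{n_2}$ such that $w=\omega\circ(p,u_1)$ on $A$. Put
\[
u_2=w-\omega\circ(p,u_1).
\]
Then $(p,u_1,u_2)$ is a PL embedding of $E'$, because it determines $w$. It sends $j(t,q)$ to $(t,\iota(q),0)$. So $\E$ has the form of an embedded family near $e$, and we let $\T$ be the family of tangent cones at $e$.

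Let $\gamma$ be a PL path in the base of $\T$, and let $(u,v)$ be a point of $\gamma^*\T$. For small $\epsilon>0$, the path $p(e)+\epsilon\gamma$ lies in $B$. The map $v'\mapsto e+\epsilon v'$ identifies a neighborhood of $(u,v)$ with an open part of $(p(e)+\epsilon\gamma)^*\E$. This proves the second assertion.
\end{proof}

The induction requires that we can cancel a factor $\R$ from the fibers. This is possible because a chart can be made equivariant under translation by passing twice to its tangent map.

\begin{lemma}\label{lem.slice}
Let $\E$ be an embedded family in $B\times\R^n$, and let $w\in\R^n$. Suppose that $E$, $B\times P$ and all the markings are invariant under translation by multiples of $\bar w=(0,w)$. Let $r\colon\R^n\to\R$ be a PL function with $r(x+sw)=r(x)+s$. If $\E$ is a submersion, then so is its intersection with $B\times r^{-1}(0)$. The same holds for pathwise submersions.
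\end{lemma}

\begin{proof}
The last assertion follows by applying the first to pull-backs along paths. Let $e=(b,x)\in E$ with $r(x)=0$, and choose a chart $\varphi$ centered at $b$ which contains $e$. Its tangent map is a positively homogeneous PL homeomorphism
\[
\varphi'\colon T_bB\times T_xE_b\longrightarrow T_eE
\]
over $T_bB$. It preserves the tangent cones of the markings, and it is the identity on $\{0\}\times T_xE_b$ and on $T_bB\times T_xP$. In particular, $\varphi'(\bar w)=\bar w$.

All these cones are invariant under translation along $\bar w$, so each equals its own tangent cone at $\bar w$. Therefore the tangent map $\varphi''=T_{\bar w}\varphi'$ has the same source, the same target and the same properties as $\varphi'$. By (P4), it also commutes with translation along $\bar w$.

Put $r'=T_xr$. Then $r'(v+sw)=r'(v)+s$, so each translation orbit meets $\{r'=0\}$ exactly once. The projection onto this set is the PL map
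\[
\pi(t,v)=(t,\,v-r'(v)w).
\]
Consequently, $\pi\varphi''$ restricts to a PL homeomorphism between the slices $\{r'=0\}$ of the source and the target, with inverse $\pi(\varphi'')^{-1}$. It lies over $T_bB$, preserves the markings, and is the identity on the central fiber and on the fixed part. After translating by $e$ and restricting to a small neighborhood, we obtain a chart at $e$ for the intersection of $\E$ with $B\times r^{-1}(0)$.
\end{proof}

\subsection{Trivializing a cone}

\begin{proof}[Proof of Theorem \ref{thmC}(i)]
We prove by induction on $d$ that a pathwise submersion with $\dim E\leq d$ is a submersion. The case $d=-1$ is vacuous. By Lemma \ref{lem.cone}, it suffices in the inductive step to show that the origin is a regular point of a conical pathwise submersion $\E$ with $\dim E\leq d$. The same lemma reduces the general case to the finite-dimensional one.

Let $E\subseteq B\times\R^n$ be such a family. We use the notation
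\[
S=\{(t,x)\in E:\|x\|=1\},\qquad Y=\{x:(0,x)\in S\},
\]
and, for $\delta>0$,
\[
B_\delta=\{t\in B:\|t\|\leq\delta\},\qquad L=\{t\in B:\|t\|=\delta\},
\]
\[
D=\{(t,x)\in E:\|t\|\leq\delta,\ \|x\|\leq1\}.
\]
Then $D$ is the cone, with vertex the origin, on the union of its \emph{side} $S|_{B_\delta}$ and its \emph{top} $D|_L$. The central fiber $D_0$ is the cone on $Y$, and it is a point if $Y$ is empty. We will trivialize the side and the top compatibly.

\smallskip
\noindent\textit{\underline{Step 1}: The side.}
Intersecting the markings and the fixed part with $S$ makes $S$ a marked family with proper projection. Let $w\in Y$ and $\T=T_{(0,w)}\E$. This is a pathwise submersion over $B$, by Lemma \ref{lem.cone}. Let $r$ be the tangent map of $\|\cdot\|$ at $w$. By (P4), the family $\T$ is invariant under translation along $(0,w)$, and $r(v+sw)=r(v)+s$.

By Lemma \ref{lem.slice}, the slice $\{r=0\}$ of $\T$ is a pathwise submersion. Its dimension is less than $d$, so it is a submersion. Near $(0,w)$, the family $S$ is a translate of this slice. Thus every point of the central fiber of $S$ is regular. By Proposition \ref{prop.union}, for small $\delta$ there is a trivialization
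\[
\sigma\colon B_\delta\times Y\longrightarrow S|_{B_\delta}
\]
which preserves the markings and satisfies $\sigma_0=\Id$ and $\sigma_t(y)=y$ for $y\in Y\cap P$.

\smallskip
\noindent\textit{\underline{Step 2}: Charts along the side.}
We make $D$ into a marked family $\D$ over $B_\delta$ as follows. Its markings are the sets $M_i\cap D$. Its fixed part is the embedding
\[
j'\colon B_\delta\times P'\longrightarrow D,\qquad P'=Y\cup(P\cap D_0),
\]
given by $\sigma$ on $B_\delta\times Y$ and by the inclusion on $B_\delta\times(P\cap D_0)$.

Let $w\in Y$. By the translation invariance in Step 1, the map
\[
\big((t,y),s\big)\longmapsto(t,\,y+sw)
\]
is a PL homeomorphism from a neighborhood of $((0,w),0)$ in $S\times(-\infty,0]$ onto a neighborhood of $(0,w)$ in $D$. The point $(t,y+sw)$ lies in a given marking $M_i$ if and only if $(t,y)$ does. It follows that
\[
\varphi_t(y+sw)=\sigma_t(y)+sw\qquad(y\in Y,\ s\leq0)
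\]
defines a chart for $\D$ around $(0,w)$. Finitely many such charts cover $\{0\}\times Y$. After decreasing $\delta$, their images cover $S|_{B_\delta}$. Hence every point of the side is a regular point of $\D$.

\smallskip
\noindent\textit{\underline{Step 3}: The top is a bundle with fiber $D_0$.}
The family $\E|_L$ is a pathwise submersion. Its dimension is less than $d$, because $E$ is a cone. So $\E|_L$ is a submersion. Together with Step 2, this shows that $\D|_L$ is a submersion. By Theorem \ref{thmB}, it is locally trivial.

For $l\in L$, the restriction of $\D$ over the segment from $0$ to $l$ is also a submersion. Indeed, its points with $\|x\|<1$ are regular by hypothesis, and the others are regular by Step 2. By Theorem \ref{thmB}, this restriction is trivial. We therefore have a PL homeomorphism $D_0\to D_l$ which preserves the markings and carries $j'_0$ to $j'_l$.

For $Q\subseteq L$, let us call a PL homeomorphism $Q\times D_0\to D|_Q$ over $Q$ \emph{admissible} if it preserves the markings and restricts to $j'$ on $Q\times P'$. We have shown that $L$ has a triangulation with an admissible homeomorphism $\theta_\tau$ over each simplex $\tau$.

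\smallskip
\noindent\textit{\underline{Step 4}: The top is trivial.}
We construct an admissible homeomorphism $\Theta$ over $L$ by induction on skeleta. Over a vertex $\tau$, take $\theta_\tau$. Now suppose that $\Theta$ is defined over $\partial\tau$. Then $\theta_\tau^{-1}\Theta$ is an automorphism of $\partial\tau\times D_0$ over $\partial\tau$ which preserves the markings and is the identity on $\partial\tau\times P'$. Extend it by the identity on $\tau\times Y$.

The polyhedron $\tau\times D_0$ is the cone on
\[
(\partial\tau\times D_0)\cup(\tau\times Y)
\]
with vertex $(\widehat\tau,0)$, where $\widehat\tau$ is the barycenter of $\tau$. Let $\alpha$ be the conical extension of our automorphism. It lies over $\tau$, since the projection to $\tau$ is affine. The sets $\tau\times(M_i\cap D_0)$ and $\tau\times(P\cap D_0)$ are subcones or are empty, so $\alpha$ preserves the markings and is the identity on $\tau\times P'$. Thus $\theta_\tau\alpha$ is an admissible extension of $\Theta$ over $\tau$.

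\smallskip
\noindent\textit{\underline{Step 5}: Coning.}
The maps $\sigma$ and $\Theta$ agree on $L\times Y$. Together they give a PL homeomorphism
\[
(B_\delta\times Y)\cup(L\times D_0)\longrightarrow S|_{B_\delta}\cup D|_L
\]
over $B_\delta$. Its conical extension is a PL homeomorphism $B_\delta\times D_0\to D$. This extension lies over $B_\delta$, since the projections are linear. It preserves the markings, since they are cones. For the same reason, it is the identity on $\{0\}\times D_0$ and on $B_\delta\times(P\cap D_0)$. Its restriction to the set where $\|t\|<\delta$ and $\|x\|<1$ is a chart for $\E$ around the origin.
\end{proof}

\subsection{Simplicial maps}

For a simplicial map, the family over a segment depends only on the simplices which carry the endpoints. We write $\kappa^\circ$ for the interior of a simplex $\kappa$.

\begin{proof}[Proof of Theorem \ref{thmC}(ii)]
The condition is clearly necessary, so assume that it holds. Let $\sigma\leq\tau$ be simplices of $B$, and let $\gamma\colon[0,1]\to\tau$ be the affine path from a point $a\in\sigma^\circ$ to a point $a'\in\tau^\circ$. The polyhedron $\gamma^*E\subseteq[0,1]\times E$ is a complex of convex cells. Its open cells are the following nonempty sets, indexed by simplices $\kappa$ of $E$:
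\[
\begin{array}{ll}
\{0\}\times(\kappa^\circ\cap p^{-1}(a)),&\text{where }p(\kappa)=\sigma,\\[2pt]
\{1\}\times(\kappa^\circ\cap p^{-1}(a')),&\text{where }p(\kappa)=\tau,\\[2pt]
\{(u,x):0<u<1,\ x\in\kappa^\circ,\ p(x)=\gamma(u)\},&\text{where }p(\kappa)=\tau.
\end{array}
\]
The incidences among these cells, and the cells which lie in each marking, are determined by the face relation in $E$. They do not depend on $a$ and $a'$.

Form a derived subdivision of $\gamma^*E$, starring each cell of the third kind at a point with $u=\frac12$. For two choices of $(a,a')$, the resulting subdivisions are simplicially isomorphic. The isomorphism preserves the markings. It preserves $u$ on vertices, and hence everywhere. So $\gamma^*\E$ is, up to isomorphism over $[0,1]$, independent of $a$ and $a'$.

If $\sigma=\tau$, we may take $a=a'$, so $\gamma^*\E$ is trivial. If $\sigma<\tau$, we may take $a$ and $a'$ to be the barycenters, so $\gamma^*\E$ is a submersion by hypothesis.

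Every PL path in $B$ is a finite concatenation of paths of this form and their reverses. At a point lying over a junction, we have a chart on each side, and both are the identity on the central fiber. After shrinking them to a common open subset of that fiber, their union is a chart. Hence $\E$ is a pathwise submersion, and part (i) applies.
\end{proof}

\subsection{Isotopies of subpolyhedra}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $\E$ be the marked family $B\times X\to B$ with markings $B\times X_i$ and fixed part $j(t,q)=(t,f_t(q))$. The hypothesis says that its pull-back along every PL path is trivial. By Theorem \ref{thmC}, the family $\E$ is a submersion.

Let $b'\in B$. Proposition \ref{prop.union} provides a chart $\varphi\colon N\times U\to B\times X$ centered at $b'$ with $f_{b'}(P)\subseteq U$. The maps $\varphi_t\colon U\to X$ form a PL family of open embeddings. They preserve membership in each $X_i$ and satisfy $\varphi_tf_{b'}=f_t$. By Proposition \ref{prop.cutoff}, there is a compactly supported ambient family $G$ over a neighborhood of $b'$ with
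\[
G_t(X_i)=X_i,\qquad G_tf_{b'}=f_t.
\]
Now apply Lemma \ref{lem.transport} to finitely many of these families, with $B_0=\{b\}$ and $F_b=\Id$.
\end{proof}

\begin{remark}
Hudson \cite{Hu1} proved that every PL isotopy of a compact polyhedron $P$ in a PL manifold $X$ without boundary is covered by an ambient PL isotopy, provided that $\dim X-\dim P\geq3$. In this range, and with no subpolyhedra $X_i$, the hypothesis of Corollary \ref{corD} is therefore automatic. In general it cannot be omitted. Shrinking a knotted arc to a point gives a PL isotopy from the trefoil to the unknot in $S^3$ which is not ambient, although each of its stages is locally flat.
\end{remark}

\section{Microflexibility of spaces of subpolyhedra}\label{sec.micro}

We close with the application to spaces of manifolds mentioned in the introduction.

\begin{definition}
For polyhedra $U$ and $B$, let $\Psi(U)(B)$ be the set of closed subpolyhedra $W\subseteq B\times U$ such that the projection $B\times U\to B$, with the single marking $W$, is a submersion.
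\end{definition}

As $U$ ranges over the open subsets of a polyhedron, these sets form a sheaf. If the polyhedron is a manifold and the fibers of $W$ are required to be locally flat $d$-dimensional submanifolds, we obtain the locally flat version of the sheaf $\Psi_d$ of \cite{GL}. The next proposition says that all these sheaves are microflexible in the sense of Gromov \cite{Gr}.

\begin{proposition}\label{prop.micro}
Let $U$ be an open subset of a polyhedron $U'$, let $K\subseteq U$ be compact, and let $Y$ be a compact polyhedron. Suppose that $W\in\Psi(U)(Y\times[0,1])$ and $W'\in\Psi(U')(Y)$ agree in $Y\times\{0\}\times U$. Then there are a $\delta>0$ and an element $W''\in\Psi(U')(Y\times[0,\delta])$ such that:
\begin{itemize}
\item[(i)] $W''$ restricts to $W'$ over $Y\times\{0\}$.
\item[(ii)] $W''$ agrees with $W$ over $Y\times[0,\delta]$ on a fixed neighborhood of $K$.
\item[(iii)] Each fiber of $W''$, as a pair with its ambient space, is PL homeomorphic near each point to a fiber of $W'$.
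\end{itemize}
\end{proposition}

\begin{proof}
Choose a PL function $\lambda\colon U'\to[0,1]$ which equals $1$ near $K$ and has compact support $Z\subseteq U$. For $0<\delta<1$, put $m(u,x)=\min\{u,\delta\lambda(x)\}$. Define $W''\subseteq Y\times[0,\delta]\times U'$ by
\[
(y,u,x)\in W''\iff\begin{cases}(y,m(u,x),x)\in W&\text{if }x\in U,\\ (y,x)\in W'&\text{if }x\notin Z.\end{cases}
\]
The two conditions agree on $U-Z$. Thus $W''$ is a closed subpolyhedron which satisfies (i) and (ii). Outside $Z$ it is a pull-back of $W'$, so we only need to examine points with $x\in Z$.

Let $(y_0,x_0)\in Y\times Z$, and choose a chart $\varphi$ for $W$ which is centered at $(y_0,0)$ and contains $x_0$. There are a compact polyhedral neighborhood $N=N_0\times[0,\epsilon]$ of $(y_0,0)$ and an open neighborhood $O_1$ of $x_0$ such that the maps $g_t=\varphi_t^{-1}|_{O_1}$, $t\in N$, form a PL family of open embeddings. They satisfy
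\[
(t,x)\in W\iff g_t(x)\in W'_{y_0}.
\]
Let $O$ be the interior of a compact polyhedral neighborhood of $x_0$ in $O_1$. For all sufficiently small $\delta\leq\epsilon$, the map
\[
\rho\colon(N_0\times[0,\delta])\times O\longrightarrow N,\qquad\rho(y,u,x)=(y,m(u,x))
\]
satisfies \eqref{eq.slow}. By Lemma \ref{lem.contraction}, the map
\[
(y,u,x)\longmapsto\big(y,u,g_{\rho(y,u,x)}(x)\big)
\]
is then an open PL embedding over $N_0\times[0,\delta]$. The pre-image of the product $N_0\times[0,\delta]\times W'_{y_0}$ under this embedding is the part of $W''$ which lies in $N_0\times[0,\delta]\times O$. Hence all points of $\Int N_0\times[0,\delta]\times O$ are regular, and (iii) holds there.

Finitely many of the sets $\Int N_0\times O$ cover $Y\times Z$, and we choose $\delta$ small enough for all of them.
\end{proof}

\appendix

\section{Basic notions from piecewise linear topology}\label{app}

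We collect here the elementary facts used above. General references are \cite{Hu2} and \cite{RS}.

\begin{itemize}
\item[(P1)] A PL map from a compact subpolyhedron to a Euclidean space extends to a PL map on the ambient polyhedron. In particular, a PL map between compact polyhedra in Euclidean spaces extends to a cube. The extension is affine on each of finitely many simplices which triangulate this convex set, so the map is Lipschitz.

\item[(P2)] The inverse of a PL map which is a homeomorphism is PL. Hence an injective open PL map is an open PL embedding.

\item[(P3)] A PL map between the bases of two compact cones has a \emph{conical extension}, which sends vertex to vertex and is affine on each segment from the vertex to the base. This extension is PL, and it is a homeomorphism if the original map is one.
\end{itemize}

A \emph{polyhedral cone} in $\R^n$ is a finite union, possibly empty, of closed convex polyhedral cones with vertex $0$. If $Q\subseteq\R^n$ is a closed polyhedron and $x\in\R^n$, there is a unique polyhedral cone $T_xQ$ such that $Q$ coincides with $x+T_xQ$ near $x$. This is the \emph{tangent cone} of $Q$ at $x$, and it is empty if $x\notin Q$.

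A PL map $\varphi\colon Q\to Q'$ has a \emph{tangent map} $T_x\varphi\colon T_xQ\to T_{\varphi(x)}Q'$ at each $x\in Q$. It is the unique positively homogeneous PL map such that
\[
\varphi(x+v)=\varphi(x)+T_x\varphi(v)
\]
for all small $v\in T_xQ$. If $\varphi$ is an open embedding near $x$, then $T_x\varphi$ is a homeomorphism.

\begin{itemize}
\item[(P4)] If $Q$ is a polyhedral cone, then $T_xQ$ is invariant under translation by all real multiples of $x$. If moreover $x\in Q$ and $\varphi$ is positively homogeneous, then
\[
T_x\varphi(v+sx)=T_x\varphi(v)+s\,\varphi(x)\qquad\text{for all }s\in\R.
\]
\end{itemize}

Both assertions in (P4) follow from the identity
\[
x+\epsilon(v+sx)=(1+\epsilon s)\Big(x+\frac{\epsilon}{1+\epsilon s}\,v\Big),
\]
applied with $\epsilon>0$ small.

\end{document}
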